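\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}
\newtheorem*{rem}{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FS}{\mathbf{FS}^{\mathrm{op}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Arcsinh}{Arcsinh}
\DeclareMathOperator{\arcsinh}{arcsinh}

\begin{document}

\title{The action of $S_n$ on the cohomology of $\overline{M_{g,n}}(\RR)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the rational cohomology of the moduli space of real stable curves
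of any genus $g\ge2$ with $n$ real marked points. It vanishes in degrees
above $n/2+6g-6$, and almost all of it lies within $\log n$ of degree
$n/2$. In each fixed degree, the Betti number is given for \emph{every}
$n\ge1$ by an expression $\sum_{r\le g+1}P_r(n)r^n$ with $P_r$ polynomial,
and there is a corresponding statement for characters. The Harnack bound
$g+1$ is optimal here. We also express the Euler character by a finite
plethystic formula.
\end{abstract}

\maketitle

\section{Introduction}

For a finite set $S$, let $M_{g,S}$ be the space of isomorphism classes of
stable genus $g$ curves over $\RR$ with real marked points labelled by $S$
\cite{Sep}. It underlies the compact orbifold $\overline{M_{g,S}}(\RR)$ of
dimension $3g-3+|S|$. The symmetric group $S_n$ acts on $M_{g,n}$ by
relabelling. In genus 0, the cohomology was computed by Etingof, Henriques,
Kamnitzer and Rains \cite{EHKR}, and its character by Rains \cite{R1}. Two
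features of the answer set it apart from the complex case: the cohomology
stops at about half the dimension, and in each degree it is polynomial in
$n$ from $n=1$ on. Our main result shows what becomes of these features in
higher genus.

\begin{thm}\label{thm:main}
Fix $g\ge2$, and let $b_k(n)=\dim H^k(M_{g,n},\QQ)$.
\begin{itemize}
\item[(a)] We have $b_k(n)=0$ for $k>n/2+6g-6$. If $n>g$, then
$b_k(n)\ne0$ for some $k\ge n/2+3g/2-3$. Moreover, for every $N$,
\[
\sum_{k\le n/2-\log n}b_k(n)=O(n^{-N})\sum_k b_k(n).
\]
\item[(b)] Fix $k$ and a permutation $\pi$ of a (possibly empty) finite
set. Let $\pi_m\in S_n$ be obtained from $\pi$ by adjoining $m$ fixed
points. There are polynomials $P_1,\dots,P_{g+1}$ such that
\[
\Tr(\pi_m|H^k(M_{g,n},\QQ))=\sum_{1\le r\le g+1}P_r(m)\,r^m
\qquad\text{for all }m\ge1.
\]
In particular, $b_k(n)$ has this form for all $n\ge 1$. The Young diagrams
occurring in $H^k(M_{g,n},\QQ)$ have at most $3k+g+1$ rows.
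\item[(c)] For some $k$, the coefficient $P_{g+1}$ in the expression for
$b_k(n)$ is nonzero.
\end{itemize}
\end{thm}

\begin{rems}
1. For $g=0$, part (b) reduces to polynomiality, which is proved in
\cite{R1}; see \cite{JM} for representation stability in that case. By (c),
representation stability in the sense of Church and Farb fails in every
genus $g\ge2$.

2. The closest earlier result in higher genus is Tosteson's theorem
\cite{Tos} that the $k$-th Betti number of the \emph{complex} moduli space
is a sum $\sum_r P_r(n)r^n$ for large $n$, with $r=O(g^2k^2)$. We follow
\cite{Tos} in deducing such a formula from finite generation over the
category of surjections (Theorem \ref{thm:fg}), though our proof of finite
generation is different. In the real case the optimal bound on $r$ is
independent of $k$: it is Harnack's bound for the number of ovals.

3. We do not obtain the graded character in closed form. The polynomials
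$P_r$ are not computed, and the two constants in (a) do not agree. We do
give a finite formula for the Euler character (Theorem \ref{thm:cycle}).
\end{rems}

The method is to forget all the marked points, and to regard a fibre as a
space of configurations on the real locus of a nodal curve, which is a
graph. Section 2 describes the spaces attached to the vertices and edges of
this graph. Each has cohomology only up to about half its dimension, and in
Section 3 we deduce (a). Section 4 computes their cycle indices. In Section
5 we show that each connected component of the graph contributes only
polynomial growth, which leads to (b). Section 6 proves (c), by locating a
singularity of a generating function.

\medskip
\noindent{\bf Notation}

Coefficients are in $\QQ$ unless stated otherwise. We write $M_S=M_{0,S}$,
taken to be a point if $|S|$ is 1 or 2; these spaces are connected. We
write $M_{S+1}$, $M_{S+2}$ when one or two labels are added to $S$. For a
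real pointed curve $C$, $\Aut(C)$ is the group of automorphisms defined
over $\RR$. A real node is \emph{crossing} if its branches are real, and
\emph{solitary} if they are conjugate; a solitary node is an isolated point
of $C(\RR)$.

\section{Points on a real nodal curve}

We will use two results from genus 0.

\begin{thm}\label{thm:EHKR}\cite{EHKR}
The algebra $H^*(M_{S+1})$ is generated by degree $1$ classes $\nu_{ijk}$,
$i,j,k\in S$, pulled back from $M_{\{i,j,k\}+1}$. It is the direct sum over
$T\subset S$ of the spans of the monomials whose set of indices is exactly
$T$. For $S'\subset S$, pullback identifies $H^*(M_{S'+1})$ with the sum
over $T\subset S'$. The Poincar\'e polynomial of $M_{s+2}$ is
\[
\prod_{0\le i<\lfloor s/2\rfloor}(1+(s-1-2i)^2t).
\]
\end{thm}

\begin{thm}\label{thm:DCP}\cite{R2}
Let $\mathcal G$ be a building set of subspaces of a real vector space
$V^*$, let $\overline Y$ be the real locus of its projective De
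Concini--Procesi model, and let $\Pi$ be the poset of direct sums of
even-dimensional members of $\mathcal G$. Then
\[
\tilde H_k(\overline Y)\cong\bigoplus_{0\ne A\in\Pi}
\tilde H^{\dim A-k-2}((0,A)),
\]
where $(0,A)$ is the order complex of the open interval in $\Pi$.
\end{thm}

Let $C$ be a real stable curve with real markings $I$. The fibre of
$\overline{M_{g,I\sqcup S}}\to\overline{M_{g,I}}$ over $C$ is a projective
scheme \cite{Kn}; let $F_S(C)$ be its real locus. Recording the images of
the new points in $C$ gives a proper map
\[
\ev:F_S(C)\to C(\RR)^S.
\]
For a locally closed $K\subset C(\RR)$, set $F_S(K)=\ev^{-1}(K^S)$. Points
with different images do not interact: if $K_1,\dots,K_l$ are disjoint and
$S=\bigsqcup S_j$, the forgetful maps identify
\begin{equation}\label{eq:prod}
\ev^{-1}\Bigl(\prod_j K_j^{S_j}\Bigr)\cong\prod_jF_{S_j}(K_j).
\end{equation}
If $K$ is open and avoids nodes and markings, then $F_S(K)$ is the real
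Fulton--MacPherson space \cite{FM} of the smooth $1$-manifold $K$. We use
the same notation for any smooth $1$-manifold.

Give $C(\RR)$ the structure of a finite graph whose vertices include the
real nodes and the markings. For $S\ne\emptyset$, the space attached to a
vertex or open edge $K$ is as follows.
\[
\begin{array}{l|l}
K&F_S(K)\\ \hline
\text{unmarked smooth point}&M_{S+1}\\
\text{marking or crossing node}&M_{S+2}\\
\text{solitary node}&N_S\\
\text{open edge}&L_S:=F_S(\RR)
\end{array}
\]
Here $N_S$ is the space of real stable genus 0 curves with real points $S$
and one ordered pair of conjugate points. By stability, that pair lies on a
single real component, which it identifies with $(\PP^1,\pm i)$ up to
rotation. Thus $N_S=F_S(\RR\PP^1)/S^1$. The position of any one point
trivializes this circle bundle, so
\begin{equation}\label{eq:circle}
F_S(\RR\PP^1)\cong S^1\times N_S.
\end{equation}
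In each case, inserting the new points leaves the set of connected
components of the real locus of the curve unchanged.

Filtering $F_S(C)$ by the number of points lying over open edges, we obtain
from \eqref{eq:prod} a spectral sequence
\begin{equation}\label{eq:fibre}
\bigoplus_{\phi:S\to\{\text{vertices, edges}\}}\ \bigotimes_K
H^*_c(F_{\phi^{-1}(K)}(K))\ \Longrightarrow\ H^*(F_S(C)).
\end{equation}
The same applies to $\RR\PP^1$, or to one component of $C(\RR)$.

\begin{lem}\label{lem:local}
Let $s=|S|\ge 1$. For a vertex $K$, $H^k(F_S(K))=0$ if $k>s/2$. For an
edge, $H^k_c(L_S)=0$ unless $s=k=1$, or $s$ is even and $k=s/2+1$.
\end{lem}

\begin{proof}
We treat the edge first, and may assume $s\ge2$. Let $W=\RR^S/\RR$. The
projective De Concini--Procesi model of the braid building set in $W^*$ is
$M_{S+1}$, and $L_S$ is the product of $\RR$ with the total space of the
tautological line bundle $\lambda$ pulled back from $\PP(W)$. Let
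$V=W\oplus\RR$, and adjoin $V^*$ to the building set. The resulting model is
the bundle $\overline Y=\PP(\lambda\oplus\RR)$ over $M_{S+1}$. Its section
at infinity is a retract, with complement the total space of $\lambda$, so
\[
H^k(\overline Y)\cong H^k(M_{S+1})\oplus H^{k+1}_c(L_S).
\]
Apply Theorem \ref{thm:DCP} to both models. The only additional summand for
$\overline Y$ is that of $A=V^*$, present when $s$ is even. The interval
$(0,V^*)$ is then the poset of partitions of $S$ into odd parts, with its
minimum removed. This poset is Cohen--Macaulay \cite{Bj,CHR} of dimension
$s/2-2$, so the additional summand has $k=s/2$.

For the vertices other than solitary nodes, use the Poincar\'e polynomial
in Theorem \ref{thm:EHKR}. Since $\RR\PP^1$ is a graph with one vertex and
one edge, \eqref{eq:fibre} shows that $F_S(\RR\PP^1)$ has no cohomology
above degree $s/2+1$. The claim for $N_S$ follows from \eqref{eq:circle}.
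\end{proof}

\begin{rem}
The edge computation concerns twisted cohomology of $M_{S+1}$, and is
essentially contained in \cite{R2}; see also \cite{Hen}.
\end{rem}

We now let $C$ vary. Stratify $B=M_{g,I}$ by the number of nodes and the
order of $\Aut(C)$. As $B$ is a compact real analytic orbifold, it has a
finite triangulation compatible with these strata. Fix one, and choose a
curve $C_\sigma$ in each open simplex $\sigma$. Let
$f:M_{g,I\sqcup S}\to B$ be the forgetful map.

\begin{prop}\label{prop:ss}
For any locally closed union $U$ of open simplices, there is a spectral
sequence
\[
E_1^{p,q}=\bigoplus_{\sigma\subset U,\ \dim\sigma=p}
H^q(F_S(C_\sigma))^{\Aut(C_\sigma)}\ \Longrightarrow\ H_c^{p+q}(f^{-1}U).
\]
It is natural for maps over $B$, and maps homotopic over $B$ act on it in
the same way.
\end{prop}

\begin{proof}
Filter by the skeleta of $U$. The fibre of $f$ over $C$ is
$F_S(C)/\Aut(C)$, so it suffices to show that $R^qf_*\QQ$ is locally
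constant on each stratum. Near $C$, the map $f$ is the quotient by
$\Aut(C)$ of a proper family $\mathcal F\to D$ with fibres $F_S(C_t)$, where
$D$ is the real versal deformation space of $C$. Let $D_0\subset D$ be the
submanifold on which all nodes persist. Its preimage in $\mathcal F$ is a
union of boundary strata. These come from a divisor with normal crossings,
and each is submersive over $D_0$. By Thom's first isotopy lemma, the family
is locally trivial over $D_0$. The stratum of $B$ through $C$ is locally the
fixed locus $D_0^{\Aut(C)}$, and on it $R^qf_*\QQ$ is the sheaf of
invariants in a locally constant sheaf.
\end{proof}

Finally, we need Harnack's inequality for nodal curves.

\begin{lem}\label{lem:harnack}
If $C$ is a real nodal curve of genus $g$ with $C(\CC)$ connected, then
$C(\RR)$ has at most $g+1$ connected components. If equality holds, every
crossing node separates $C(\CC)$.
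\end{lem}

\begin{proof}
Smooth $C$ over $\RR$ so that each solitary node becomes an oval. The number
of components does not decrease, and Harnack's inequality applies.
Normalizing at a nonseparating crossing node gives a connected curve of
genus $g-1$ with at least as many real components, hence at most $g$.
\end{proof}

\section{Vanishing and concentration}

The lower bounds in Theorem \ref{thm:main}(a) come from genus 0.

\begin{prop}\label{prop:lower}
Let $n>g\ge2$, and let $\epsilon\in\{0,1\}$ be the parity of $g-1$. Then
$H^j(M_{n-g+1})$ embeds in $H^{j+2g-2+\epsilon}(M_{g,n})$.
\end{prop}

\begin{proof}
Put $r=g-1$. Divide the labels into a set $S_1=T\sqcup\{a\}$ with
$|T|=n-g+1$ and singletons $S_2,\dots,S_r$. Let
\[
Z=\overline{M_{1,r}}(\CC)\times\prod_iN_{S_i}
=\overline{M_{1,r}}(\CC)\times N_{S_1}.
\]
Given a complex curve $E$ and real curves with conjugate pairs
$(z_i,\bar z_i)$, glue the $i$-th point of $E$ to $z_i$ and that of $\bar E$
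to $\bar z_i$. The result is a real stable curve of genus $r+1=g$, in which
$E\cup\bar E$ is the union of the nonreal components. We thus obtain a
closed suborbifold $Z/\tau$ of $M_{g,n}$, where $\tau$ exchanges $E$ with
$\bar E$ and each $z_i$ with $\bar z_i$.

On $Z$, the normal bundle is a sum of $r$ complex line bundles, one for each
node on $E$, and $\tau$ multiplies its orientation by $(-1)^r$. A class
$\beta\in H^*(N_{S_1})$ with $\tau^*\beta=(-1)^r\beta$ therefore has a Gysin
image in $H^{*+2r}(M_{g,n})$. This image restricts to $e\beta$, where $e$ is
the Euler class. The K\"unneth component of $e\beta$ of degree $2r$ in the
first factor is $\pm\psi_1\cdots\psi_r\otimes\beta$. Since
$\int_{\overline{M_{1,r}}}\psi_1\cdots\psi_r=(r-1)!/24$, the Gysin map is
injective on such classes.

Choose $b\in T$, and let $\theta\in H^1(N_{S_1})$ be pulled back from a
generator for the circle $N_{\{a,b\}}$; then $\tau^*\theta=-\theta$. Classes
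$\alpha$ pulled back from $M_T$ are $\tau$-invariant, so we may take
$\beta=\theta^\epsilon\alpha$. Restriction to the boundary divisor
$N_2\times M_{T+1}$ shows that $\beta\ne0$ if $\alpha\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Take $I=\emptyset$. Suppose $C_\sigma(\RR)$ has $a$ crossing nodes, and $o$
components which are smooth circles. It is then a graph with $2a+o$ edges.
By \eqref{eq:fibre} and Lemma \ref{lem:local},
\[
H^q(F_S(C_\sigma))=0\qquad\text{for }q>n/2+2a+o.
\]
We have $\dim\sigma\le3g-3-a$. The $o$ circles are disjoint simple closed
geodesics for the hyperbolic metric on the smooth part of $C_\sigma(\CC)$,
so $a+o\le3g-3$. Proposition \ref{prop:ss} now gives vanishing above
$n/2+3g-3+a+o\le n/2+6g-6$.

The top Betti number of $M_{n-g+1}$ lies in degree
$\lfloor(n-g-1)/2\rfloor$, and is at least $(n-g-2)!$ when $n\ge g+2$.
Proposition \ref{prop:lower} thus gives the nonvanishing statement, and also
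\begin{equation}\label{eq:lower}
\sum_kb_k(n)\ge n!\,n^{-g-2}\qquad(n\ge g+2).
\end{equation}

For the last claim, let $u\ge1$. For a space $Y$ of configurations of $s$
points, put $w(Y)=\sum_qu^{s-2q}\dim H^q_c(Y)$. By Theorem \ref{thm:EHKR},
\[
w(M_{S+1})\le w(M_{S+2})\le
u\,((s-1)!!)^2\prod_{j\ge1}(1+u^2/j^2)\le s!\,e^{\pi u}.
\]
The cohomology of $L_S$ lies in one degree, and its Euler characteristics
have exponential generating function $\sqrt{1+x^2}-x$ (Lemma
\ref{lem:series} below), so $w(L_S)\le s!$. Then \eqref{eq:circle} and
\eqref{eq:fibre} give $w(N_S)\le(s+1)!\,e^{\pi u}$. Inserting these bounds
in the two spectral sequences, we find a constant $\kappa=\kappa(g)$ such
that
\[
\sum_kb_k(n)u^{n-2k}\le n!\,n^\kappa e^{\kappa u}\qquad(n\ge2).
\]
Taking $u=\log n$ bounds $\sum_{k\le n/2-\log n}b_k(n)$ by
$n!\,n^{2\kappa-2\log\log n}$. Now compare with \eqref{eq:lower}.
\end{proof}

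\section{Cycle indices}

Let $Y_S$ be a family of spaces functorial for bijections, and $\gamma$ an
automorphism of the family. Its \emph{Euler cycle index} is
\[
\sum_{n\ge0}\frac1{n!}\sum_{\pi\in S_n}\sum_k(-1)^k
\Tr(\gamma\pi|H^k_c(Y_n))\prod_lp_l^{n_l(\pi)},
\]
where $n_l(\pi)$ counts $l$-cycles; if no $\gamma$ is named, it is the
identity. Square brackets denote plethysm, and
$\Exp=\exp(\sum_l p_l/l)$. Let $A=\Arcsinh^\sim$ be the plethystic inverse
of the sum of the elementary symmetric functions of odd degree. By
\cite[\S3]{R1}, the Euler cycle index of $M_{S+1}$ is
\[
y:=\Exp[A].
\]
Let $Z_0$ be that of $M_S$, $S\ne\emptyset$, which is determined in
\cite[\S5]{R1}.

\begin{lem}\label{lem:series}
Let $\gamma\in\Aut(C)$ preserve a vertex or oriented edge $K$. The Euler
cycle index of $\gamma$ on $F_S(K)$ is $y$ for an unmarked smooth point,
$\partial y/\partial p_1$ for a marking, and $1/y$ for an edge. For a node,
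it is given by the following table.
\[
\begin{array}{l|cc}
&\text{branches preserved}&\text{branches exchanged}\\ \hline
\text{crossing}&\partial y/\partial p_1&2\,\partial Z_0/\partial p_2\\
\text{solitary}&1+\sum_{m\ge1}A[p_m]&(1+y^2/y[p_2])/2
\end{array}
\]
\end{lem}

\begin{proof}
At a vertex, $\gamma$ acts on $F_S(K)$ only through its action on the
branches. On an oriented edge it acts trivially, being of finite order. The
entries for smooth points, markings and crossing nodes follow at once.

Stratify $L_S$ by the ordered partition of $S$ given by the positions on the
line. A partition into $m$ blocks $S_j$ gives the stratum
$\RR^m\times\prod_jM_{S_j+1}$, so we obtain $\sum_m(1-y)^m=1/y$.

For $N_S$ the blocks are cyclically ordered, and their positions form an
open $(m-1)$-simplex. A cyclic rotation of order $l$ fixes an open simplex
of dimension $m/l-1$. We obtain
\[
1+\Bigl(\sum_{l\ge1}\frac{\varphi(l)}l\log(1+p_l)\Bigr)[y-1]
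=1+\sum_{l,j\ge1}\frac{\varphi(l)}{lj}A[p_{lj}]
=1+\sum_{m\ge1}A[p_m],
\]
where $\varphi$ is Euler's function.

The exchange of branches on $N_S$ lifts to a reflection of $\RR\PP^1$. This
fixes two vertices and exchanges two edges, so its Euler cycle index on
$F_S(\RR\PP^1)$ is $y^2/y[p_2]$. For $S\ne\emptyset$ it reverses the fibres
of the circle bundle over $N_S$, while permutations preserve their
orientation. The Lefschetz numbers on $F_S(\RR\PP^1)$ are therefore twice
those on $N_S$.
\end{proof}

Choose the graph structure on $C_\sigma(\RR)$ to be invariant under
$\Aut(C_\sigma)$, with no edge reversed. If $O$ is an orbit of
$\gamma\in\Aut(C_\sigma)$ on the vertices or edges, let $Z_O$ be the series
which Lemma \ref{lem:series} assigns to $\gamma^{|O|}$ and a member of $O$.

\begin{thm}\label{thm:cycle}
The Euler cycle index of $S\mapsto M_{g,I\sqcup S}$ is the finite sum
\[
\sum_\sigma\frac{(-1)^{\dim\sigma}}{|\Aut(C_\sigma)|}
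\sum_{\gamma\in\Aut(C_\sigma)}\prod_OZ_O[p_{|O|}].
\]
\end{thm}

\begin{proof}
By Proposition \ref{prop:ss}, it suffices to show that the product is the
Euler cycle index of $\gamma$ on $F_S(C_\sigma)$. This may be computed on
the left-hand side of \eqref{eq:fibre}, which is a product over the orbits
$O$. Within an orbit $\gamma$ permutes the $|O|$ factors cyclically, which
gives $Z_O[p_{|O|}]$.
\end{proof}

\begin{rem}
Setting $p_1=x$ and $p_2=p_3=\dots=0$ gives exponential generating
functions. In this specialization, $A=\arcsinh x$ and
\begin{equation}\label{eq:special}
y=x+c,\qquad 1/y=c-x,\qquad\partial y/\partial p_1=y/c,
\qquad\text{where }c=\sqrt{1+x^2},
\end{equation}
and orbits with $|O|>1$ contribute $1$.
\end{rem}

\section{Functoriality}

The left-hand side of \eqref{eq:fibre} grows exponentially in each degree,
with base the number of vertices. Most of this growth cancels.

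\begin{prop}\label{prop:poly}
If $K$ is a connected component of $C(\RR)$, then
\[
\dim H^k(F_S(K))=O(|S|^{3k}).
\]
\end{prop}

\begin{proof}
By \eqref{eq:circle}, the case of a solitary node follows from that of a
circle, so assume $K$ is not a solitary node. Fix $q$. For $T\subset S$,
let $\mathcal R_T=R^q\ev_*\QQ$, a constructible sheaf on $K^T$. Let
$\mathcal C_T$ be its quotient by the images of the pullbacks of the
$\mathcal R_{T'}$, $T'\subsetneq T$. Write $\rho_T:K^S\to K^T$ for the
projection.

Filter $\mathcal R_S$ by letting the $j$-th term be the sum of the images of
the $\rho_T^*\mathcal R_T$ with $|T|\le j$. There is a natural surjection
\[
\bigoplus_{|T|=j}\rho_T^*\mathcal C_T\to\operatorname{gr}_j\mathcal R_S.
\]
We claim that it is an isomorphism, and that $\mathcal C_T=0$ for $|T|>3q$.
Indeed, a stalk of $\mathcal R_S$ is $H^q$ of a product of spaces
$M_{S_v+1}$ and $M_{S_v+2}$, with $S=\bigsqcup S_v$. By Theorem
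\ref{thm:EHKR}, it is graded by the set of indices from $S$ occurring in a
monomial, and this set has at most $3q$ elements. The stalk of
$\rho_T^*\mathcal R_T$ maps isomorphically to the sum of the pieces indexed
by subsets of $T$. Both claims follow.

By the K\"unneth formula,
\[
H^*(K^S,\rho_T^*\mathcal C_T)=H^*(K^T,\mathcal C_T)\otimes
H^*(K)^{\otimes(S\setminus T)}.
\]
Since $K$ is connected, the degree $p$ part has dimension $O(|S|^p)$. Thus
$\dim H^p(K^S,\mathcal R_S)=O(|S|^{p+3q})$, and the Leray spectral sequence
of $\ev$ gives the result.
\end{proof}

If $C(\RR)$ has $r$ components $K_j$, then
\begin{equation}\label{eq:components}
F_S(C)=\bigsqcup_{S=S_1\sqcup\dots\sqcup S_r}\ \prod_jF_{S_j}(K_j),
\qquad\text{so}\qquad\dim H^k(F_S(C))=O(n^{3k}r^n).
\end{equation}
With Proposition \ref{prop:ss} and Lemma \ref{lem:harnack}, this yields
\begin{equation}\label{eq:growth}
b_k(n)=O(n^{3k}(g+1)^n).
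\end{equation}

To pass from this estimate to an exact formula, we let arbitrary maps of
label sets act, as is done in genus 0 in \cite[\S5]{R1} and for surjections
in \cite{Tos}. Given $h:S\to S'$, define a map $M_{g,S'}\to M_{g,S}$ as
follows. Forget the points outside the image of $h$. Relabel each point $j$
having a single preimage. At each remaining point $j$, attach a fixed curve
from $M_{h^{-1}(j)+1}$. Since the latter spaces are connected, the map is
well-defined up to homotopy over $M_{g,\emptyset}$. A composite of two such
maps is a map of the same kind for the composite function.

Thus $H_k(M_{g,S})$ is a contravariant functor of $S$. The same holds for
$H_k(F_S(C))$, for $H_k(F_S(K))$ with $K$ a component, and for the dual of
the spectral sequence of Proposition \ref{prop:ss}.

Restricting to surjections gives \emph{$\FS$-modules}. Such a module is
\emph{generated in degree $\le d$} if it is spanned by the images of its
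values on sets of size at most $d$. Our modules have finite-dimensional
values, so this holds for some $d$ precisely when the module is finitely
generated.

\begin{thm}\label{thm:SS}\cite[\S8.1]{SS}
Let $R$ be a finitely generated $\FS$-module over a field. Then every
submodule of $R$ is finitely generated, and
$\sum_n\dim R(\{1,\dots,n\})t^n$ is a rational function whose poles are
reciprocals of positive integers.
\end{thm}

We also use the standard decomposition by cross effects (compare
\cite{Pir}). Let $R$ be a contravariant functor on finite pointed sets, and
write $R(S)$ for its value on $S\sqcup\{*\}$. The maps which send one
$i\in S$ to $*$ and fix everything else induce commuting idempotents $e_i$.
Let $\bar R(S)=R(S)/\sum_i\operatorname{im}e_i$. The joint eigenspace on
which $e_i=0$ exactly for $i\in T$ is isomorphic to $\bar R(T)$, so
\begin{equation}\label{eq:cross}
R(S)\cong\bigoplus_{T\subset S}\bar R(T).
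\end{equation}
The summand for $T$ lies in the image of $R(T)$ under the surjection
collapsing $S\setminus T$ to $*$. Moreover $\bar R$ is an $\FS$-module, since
a surjection $h$ carries $\operatorname{im}e_{h(i)}$ into
$\operatorname{im}e_i$.

\begin{thm}\label{thm:fg}
For $g\ge2$, the $\FS$-module $S\mapsto H_k(M_{g,S})$ has a finite
filtration by subquotients of modules generated in degree $\le3k+g+1$. In
particular, it is finitely generated.
\end{thm}

\begin{proof}
Let $K$ be a component of $C(\RR)$ and $R(S)=H_q(F_{S\sqcup\{*\}}(K))$. By
\eqref{eq:cross} and Proposition \ref{prop:poly}, $\bar R(T)=0$ for
$|T|>3q$. Hence $H_q(F_S(K))$ is generated in degree $\le3q+1$. Surjections
respect the decomposition \eqref{eq:components}, so $H_q(F_S(C))$ is
generated in degree $\le3q+r\le3q+g+1$. Now apply Proposition \ref{prop:ss}
and Theorem \ref{thm:SS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
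A finitely generated module with generators in degree $\le d$ is a quotient
of a finite sum of modules $\QQ[\operatorname{Surj}(S,D)]$ with $|D|\le d$.
These are sums of Young permutation modules with at most $d$ parts, which
gives the bound on rows.

Let $\pi$ permute the set $J$. Since
\[
\operatorname{Surj}(S\sqcup\{*\},D)=\bigsqcup_{a\in D}
\bigl(\operatorname{Surj}(S,D)\sqcup\operatorname{Surj}(S,D\setminus a)\bigr),
\]
adding fixed labels preserves finite generation. Thus
$S\mapsto H_k(M_{g,J\sqcup S\sqcup\{*\}},\CC)$ is finitely generated. Let
$R$ be an eigenspace of $\pi$ on it. This is a functor of the pointed set
$S\sqcup\{*\}$, and $\bar R$ is finitely generated.

By Theorem \ref{thm:SS}, the function $j\mapsto\dim\bar R(\{1,\dots,j\})$ is
a linear combination of functions $\binom jal^j$ with $l\ge1$ and functions
of finite support. By \eqref{eq:cross}, $\dim R(S)$ is its binomial
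transform at $s=|S|$. The transform of a function of finite support is a
polynomial, while
\[
\sum_j\binom sj\binom jal^j=\binom sal^a(l+1)^{s-a}.
\]
Both statements hold for all $s\ge0$. Hence $\dim R(S)$ is a finite sum
$\sum_{r\ge1}Q_r(m)r^m$ for all $m=s+1\ge1$, and \eqref{eq:growth} forces
$Q_r=0$ for $r>g+1$. Summing over the eigenspaces, weighted by the
eigenvalues, gives the trace.
\end{proof}

\section{The leading exponential}

It remains to show that the curves attaining Harnack's bound contribute to
the cohomology. Let $U_S\subset M_{g,S}$ be the locus where the real curve
has $g+1$ components; it is the preimage of $U_\emptyset$.

By Lemma \ref{lem:harnack}, each component of such a curve is a solitary
node or a tree of circles. Under a small deformation a tree of circles stays
connected, while a solitary node persists, becomes an oval, or disappears.
So $U_S$ is locally closed: it is cut out locally by one weak inequality for
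each solitary node. On $U_S$, the partition of $S$ by components is locally
constant. Write $U(S_0,\dots,S_g)$ for the open and closed subset belonging
to a partition into $g+1$ nonempty blocks.

\begin{lem}\label{lem:euler}
For some nonempty $S$, $\chi_c(U(S,\{1\},\dots,\{g\}))\ne0$.
\end{lem}

\begin{proof}
Let $I=\{1,\dots,g\}$, and let $V\subset U_I$ be the locus where the
markings lie on distinct components. For $C\in V$, let $K$ be the unmarked
component. Our space maps to $V$ with fibres $F_S(K)/\Aut(C)$. As in Theorem
\ref{thm:cycle}, the exponential generating function of its Euler
characteristics (with constant term $\chi_c(V)$) is
\[
\Phi(x)=\sum_{\sigma\subset V}\frac{(-1)^{\dim\sigma}}{|\Aut(C_\sigma)|}
\sum_{\gamma\in\Aut(C_\sigma)}\Phi_\gamma(x),
\]
where $\Phi_\gamma$ is the product of the series of the $\gamma$-fixed
vertices and edges of $K$. We will show that $\Phi$ is unbounded as $x\to i$
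radially, so that $c\to0$ and $y\to i$. Then $\Phi$ is nonconstant, as
required.

If $K$ is a solitary node, $\Phi_\gamma$ is $1+\arcsinh x$ or $(1+y^2)/2$,
and stays bounded. Otherwise all nodes of $K$ are crossing and separating.
As $\gamma$ fixes the markings, it cannot exchange the branches at such a
node. By \eqref{eq:special},
\[
\Phi_\gamma=y^{\chi(K^\gamma)}c^{-a(\gamma)},
\]
where $a(\gamma)$ is the number of nodes of $K$ fixed by $\gamma$.

Suppose $K$ has $a\ge1$ nodes, and cut $C$ at them to obtain a tree of $a+1$
real curves. On a piece of genus 0, any marking would be joined to $K$
through real components and real nodes. Such a piece is therefore unmarked,
and has valence at least 3. If there are $z$ pieces of genus 0 and $p$ of
positive genus, then $2(p+z-1)\ge p+3z$, whence
\[
a=p+z-1\le2p-3\le2g-3.
\]
Equality holds precisely when $C$ is a trivalent tree of lines with $g$
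leaves of genus 1. (For $g=2$, the two leaves meet each other.) A leaf has
at most two real components, so each leaf then carries exactly one of the
$g$ marked components. The locus $a=2g-3$ thus consists of one copy of $D^g$
for each trivalent tree with leaves $I$, where $D\subset M_{1,2}$ is the
locus on which the two points lie on different real components. The
automorphism group is the product of those of the leaves, and fixes every
node of $K$.

The smooth curves in $D$ are
\[
(\CC/(\ZZ+it\ZZ),\ 0,\ v+it/2),\qquad t>0,\quad0\le v\le1/2.
\]
There is one singular curve, consisting of two real lines meeting in a
conjugate pair. The curves with $0<v<1/2$ have no nontrivial automorphism,
and form a set with $\chi_c=1$. The others form two open rays and a point,
with $\chi_c=-1$. Each of them has automorphism group of order 2, acting by
a reflection on the oval through the attaching point. A leaf adds $-1$ to
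$\chi(K^\gamma)$ if $\gamma$ is trivial on it, and $+1$ otherwise. Its total
contribution is therefore the factor
\[
y^{-1}-\frac{y^{-1}+y}2=-x.
\]
The real locus of the tree of $g-2$ lines (a point, if $g=2$) has Euler
characteristic $3-g$. There are $(2g-5)!!$ trees, with $(-1)!!=1$. Hence
\[
\lim_{x\to i}c^{2g-3}\Phi(x)=(2g-5)!!\;i^{3-g}(-i)^g\ne0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
By Lemma \ref{lem:euler}, $H^k_c(U(T_0,\dots,T_g))\ne0$ for some $k$ and
some nonempty sets $T_j$; let $T$ be their union. If $S_j\supset T_j$ for
all $j$, the forgetful map
\[
U(S_0,\dots,S_g)\to U(T_0,\dots,T_g)
\]
is proper. It has a proper section, given by attaching the points of
$S_j\setminus T_j$ on a fixed rational tail at a point of $T_j$. So
$H^k_c(U(S_0,\dots,S_g))\ne0$ as well, in the same degree $k$. Counting
these partitions of an $n$-element set $S\supset T$ gives
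\[
\dim H^k_c(U_S)\ge(g+1)^{n-|T|}.
\]

Both $\overline{U_\emptyset}\setminus U_\emptyset$ and
$M_{g,\emptyset}\setminus\overline{U_\emptyset}$ are locally closed unions
of simplices whose curves have at most $g$ real components. By Proposition
\ref{prop:ss} and \eqref{eq:components}, the groups $H^j_c$ of their
preimages have dimension $O(n^{3j}g^n)$. The two long exact sequences
relating $U_S$ to $M_{g,S}$ then give
\[
b_k(n)=\dim H^k_c(U_S)+O(n^{3k+3}g^n).
\]
Thus $P_{g+1}\ne0$.
\end{proof}

\end{document}
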